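\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Iv}{Iv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Multidimensional continued fractions by inversion]
{Multidimensional continued fractions and best approximation: a proof by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Wang and Ye proved that the approximants of an $m$-continued fraction converge to a vector of formal Laurent series and are best rational approximants of it, that their $m$-CF transform produces all the expansions of a given vector, and that exactly one expansion is strict. A short proof of all these results is given, over any field and in any dimension. It rests on one lemma: the inversion made at each step changes the weighted valuation of a difference and the degree of a least common denominator by the same constant.
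\end{abstract}
\maketitle

\section{Introduction}

The continued fraction of one formal Laurent series yields its best rational approximants \cite{Sch}. For $m$ series, one looks for the closest approximation by fractions with a common denominator of bounded degree. Algorithms of Jacobi--Perron type are available in this setting \cite{IN}, but they need not find the closest one. Dai, Wang and Ye \cite{DWY,DWY2} solved the problem by letting the components carry weights that change from step to step. They called the resulting expansions $m$-continued fractions. In this paper we give a simpler proof of their theorems.

The same problem appears in coding and cryptography as multi-sequence synthesis. There it is solved by extensions of the Berlekamp--Massey algorithm \cite{FT}, which were related to $m$-continued fractions in \cite{DFY}, and by reduction of polynomial lattices \cite{WZ,Nie}. Successive minima are described in \cite{RW}, and minimal denominators have recently been studied through Hankel matrices in \cite{Kwon}. For the theorems on $m$-continued fractions themselves we know of no proof other than that of their authors. In \cite{DWY}, the degrees of the denominators and the convergence come from two inductions that track the last occurrence of each index. Best approximation comes from expanding an arbitrary polynomial in the denominators. The transform is analyzed through a second version of it, in terms of base matrices, and seven further lemmas. (Our comparisons and theorem numbers refer to \cite{DWY}; we have not consulted the text of \cite{DWY2}.)

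We replace these arguments by the following steps: 1, a single inversion shifts weighted valuations of differences and degrees of denominators by one and the same constant (Lemma~\ref{le:inv}); 2, hence the first $k$ partial quotients define a bijection between two balls which shifts both quantities by a constant $d_k$ (Proposition~\ref{pro:ball}); 3, every theorem is read off from this bijection. For instance, best approximation holds because degrees are nonnegative before the shift, and therefore at least $d_k$ after it. No result from the literature is assumed.

The expansions, the transform with its inversions and weights, and the results in Section~6 are all due to Dai, Wang and Ye. For $m=1$ our method reduces to two classical ideas: Euclid's descent on denominators, and the fact that the cylinders of the continued fraction map are balls, on which the metric theory rests (see \cite{BN}). The first identity in Lemma~\ref{le:inv} is a weighted relative of the formula for projective distance in an affine chart in \cite[\S3.1]{RW}. Vielhaber and Canales \cite{VC}, taking the correctness of the strict algorithm as known, observed that it acts on degrees by exchanging two integers and that it induces an isometry of sequence space. An exchange of two integers is also the symmetry behind our lemma.

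Sections 2--5 contain only definitions and their immediate consequences. Section 6 gives the statements, and Section 7 gives the whole proof.

\section{Notations}

Let $F$ be any field and $K=F((z^{-1}))$. The valuation $v$ of $K$ is normalized by $v(z^{-1})=1$, with $v(0)=\infty$. Fix $m\ge1$ and put $Z_m=\{1,\dots,m\}$. An element $x\in K^m$ is a column with components $x_j$, and $e_1,\dots,e_m$ is the standard basis.

The nonzero summands $bz^ie_j$ ($b\in F$) in the expansion of $x$ are its \emph{terms}, and $i$ is the degree of such a term. We write $\lfloor x\rfloor$ for the sum of the terms of degree $\ge0$, and put
\[
\{x\}=x-\lfloor x\rfloor,\qquad \mathbf S=\{x\in K^m:\lfloor x\rfloor=0\}.
\]

For $h\in Z_m$ and $x_h\ne0$, the \emph{inversion} $y=\sigma_h(x)$ is given by
\[
y_h=1/x_h,\qquad y_j=x_j/x_h\quad(j\ne h).
\]
The map $\sigma_h$ is its own inverse.

\section{Indexed valuation on $K^m$}

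Pairs $(h,n)\in Z_m\times\mathbb Z$ are ordered first by $n$ and then by $h$. We identify $(h,n)$ with the rational number $n+(h-1)/m$. The order then becomes the usual one, and $(h,n)+t=(h,n+t)$ for $t\in\mathbb Z$.

\begin{definition}[Indexed valuation]
For $0\ne x\in K^m$, let $\Iv(x)$ be the least of the pairs $(j,v(x_j))$ with $x_j\neq0$. Let $\Iv(0)=\infty$.
\end{definition}

A \emph{$D$-matrix} is a matrix $D=\diag(z^{-c_1},\dots,z^{-c_m})$ with $c_j\in\mathbb Z$. It gives the term $bz^ie_j$ the \emph{weight} $(j,c_j-i)$. Distinct terms of a vector $x\ne0$ have distinct weights, and the least of these is $w(x)=\Iv(Dx)$. The term that has this weight is the \emph{leading term} of $x$ for $D$. If $w(x)=(h,n)$, it is the highest term of the $h$-th component, and $v(x_h)=n-c_h$.

We use the following evident rules without comment. For $x,y\in K^m$ and $u\in K$,
\[
w(ux)=w(x)+v(u),\qquad w(x+y)\ge\min\{w(x),w(y)\},
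\]
with equality if $w(x)\ne w(y)$. Also, $w(x)=\min\{w(\lfloor x\rfloor),w(\{x\})\}$.

\section{Rational Approximation}

Let $r\in K^m$. A nonzero $q\in F[z]$ determines the rational approximant $\lfloor qr\rfloor/q$, and we call $\Iv(r-\lfloor qr\rfloor/q)$ the \emph{precision} of $q$. It depends only on $\{r\}$, so it suffices to treat $r\in\mathbf S$.

\begin{definition}[Best rational approximant]
Suppose that all nonzero polynomials of smaller degree than $q$ have smaller precision, and that none of the same degree has greater precision. Then $q$ is a \emph{best denominator} and $\lfloor qr\rfloor/q$ a \emph{best rational approximant} of $r$.
\end{definition}

\begin{definition}[Height]
For $x\in K^m$, let $H(x)$ be the least degree of a nonzero $q\in F[z]$ with $qx\in F[z]^m$. If there is no such $q$, let $H(x)=\infty$.
\end{definition}

Thus $H(x)\ge0=H(0)$, and $H(x+a)=H(x)$ for $a\in F[z]^m$. For $p\in F[z]^m$ we have $H(p/q)\le\deg q$, with equality if $q$ and the components of $p$ have greatest common divisor $1$.

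\section{Multidimensional continued fractions}

\subsection{$m$-pre-continued fractions}
An \emph{$m$-pre-continued fraction} of length $\omega\in\{1,2,\dots,\infty\}$ is a sequence
\[
C=[0,h_1,a_1,h_2,a_2,\dots],\qquad h_k\in Z_m,\quad a_k\in F[z]^m\quad(1\le k<\omega).
\]
Let $E_h$ be the permutation matrix of order $m+1$ that exchanges the coordinates $h$ and $m+1$. Define $p_k\in F[z]^m$ and $q_k\in F[z]$ by
\[
B_0=I_{m+1},\qquad
B_k=B_{k-1}E_{h_k}\begin{pmatrix}I_m&a_k\\0&1\end{pmatrix},\qquad
\binom{p_k}{q_k}=B_k\binom01 .
\]

\subsection{Conditions 1--4 and $m$-continued fractions}
The first requirement on $C$ is

\begin{itemize}
\item \emph{Condition 1:} $t_k:=\deg a_{k,h_k}\ge1$ for $1\le k<\omega$.
\end{itemize}
When it holds, put for $0\le k<\omega$
\begin{gather*}
d_k=\sum_{1\le i\le k}t_i,\qquad v_{k,j}=\sum_{1\le i\le k,\ h_i=j}t_i,\\
D_k=\diag(z^{-v_{k,1}},\dots,z^{-v_{k,m}}),\qquad w_k(x)=\Iv(D_kx).
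\end{gather*}
For $1\le k<\omega$ put $n_k=d_{k-1}+v_{k,h_k}$ and
\[
\lambda_k=(h_k,v_{k-1,h_k}),\qquad \mu_k=(h_k,v_{k,h_k}),\qquad \nu_k=(h_k,n_k),
\]
so that
\begin{equation}\label{eq:shift}
\mu_k=\lambda_k+t_k,\qquad \nu_k=\lambda_k+d_k=\mu_k+d_{k-1}.
\end{equation}
We set $\lambda_0=\nu_0=-\infty$, and $d_\omega=n_\omega=\mu_\omega=\nu_\omega=\infty$ if $\omega$ is finite. The remaining conditions are

\begin{itemize}
\item \emph{Condition 2:} $\lambda_k<\mu_{k+1}$ for $1\le k<\omega$.
\item \emph{Condition 3:} $w_k(a_k)=\lambda_k$ for $1\le k<\omega$.
\item \emph{Condition 4:} all terms of $a_k$ have $D_k$-weight less than $\mu_{k+1}$, for $1\le k<\omega$.
\end{itemize}
Conditions 2 and 4 impose nothing when $k+1=\omega$. By \eqref{eq:shift}, Condition 2 says that the $\nu_k$ increase strictly.

\begin{definition}
Under Conditions 1--3, $C$ is an \emph{$m$-continued fraction}. If Condition 4 holds as well, it is \emph{strict}.
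\end{definition}

\section{Main Results}

The four theorems below are Theorems 6.1, 6.2, 6.4 and 6.10 of \cite{DWY}.

\subsection{Approximants--I}
Let $C$ be an $m$-continued fraction.

\begin{theorem}\label{th:deg}
For $0\le k<\omega$, the polynomial $q_k$ has degree $d_k$.
\end{theorem}

\begin{theorem}\label{th:conv}
For $1\le k<\omega$,
\[
\Iv\Bigl(\frac{p_k}{q_k}-\frac{p_{k-1}}{q_{k-1}}\Bigr)=\nu_k=(h_k,n_k).
\]
In particular, $p_k/q_k$ has a limit in $K^m$ if $\omega=\infty$.
\end{theorem}

Let $\varphi(C)$ be this limit, or $p_{\omega-1}/q_{\omega-1}$ if $\omega$ is finite. Write $\mathbf C(r)$ for the set of $m$-continued fractions $C$ with $\varphi(C)=r$.

\begin{cor}\label{cor:prec}
The vector $r=\varphi(C)$ lies in $\mathbf S$. For $0\le k<\omega$ we have $p_k=\lfloor q_kr\rfloor$ and $\Iv(r-p_k/q_k)=\nu_{k+1}$.
\end{cor}

\begin{theorem}\label{th:best}
Let $r=\varphi(C)$ and $0\le k<\omega$. Every nonzero $q\in F[z]$ with $\deg q<d_{k+1}$ satisfies
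\[
\Iv\Bigl(r-\frac{\lfloor qr\rfloor}{q}\Bigr)\le\Iv\Bigl(r-\frac{p_k}{q_k}\Bigr).
\]
Hence all the $p_k/q_k$ are best rational approximants of $r$, and the $d_k$ are the only degrees of best denominators.
\end{theorem}

\subsection{The $m$-CF transform--I}
Given $r\in\mathbf S$, the \emph{$m$-CF transform} starts from $\beta_0=r$ and $\Delta_0=I_m$. For $k=1,2,\dots$ it stops with $\omega=k$ if $\beta_{k-1}=0$, and otherwise proceeds as follows.
\begin{enumerate}
\item Write $\Iv(\Delta_{k-1}\beta_{k-1})=(h_k,s_k)$.
\item Form $\Delta_k$ from $\Delta_{k-1}$ by changing the $h_k$-th diagonal entry to $z^{-s_k}$.
\item Put $\rho_k=\sigma_{h_k}(\beta_{k-1})$. Choose any $\epsilon_k\in F[z]^m$ with $\Iv(\Delta_k\epsilon_k)\ge\Iv(\Delta_k\{\rho_k\})$, and put
\[
a_k=\lfloor\rho_k\rfloor-\epsilon_k,\qquad \beta_k=\{\rho_k\}+\epsilon_k .
\]
\end{enumerate}
Let $\mathbf T(r)$ be the set of outputs $[0,h_1,a_1,\dots]$ of all runs. One permitted choice takes for $a_k$ the sum of the terms of $\lfloor\rho_k\rfloor$ whose $\Delta_k$-weight is less than $\Iv(\Delta_k\{\rho_k\})$. Making this choice at every step gives an element $\psi(r)$ of $\mathbf T(r)$. (In \cite{DWY}, our $\Delta_k$ is called $\Delta_{k-1}$, and $\rho_k$ is also written $R_{k-1}^{-1}\underline s_{k-2}$.)

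\begin{theorem}\label{th:trans}
\begin{enumerate}
\item $\mathbf T(r)=\mathbf C(r)$ for every $r\in\mathbf S$.
\item The maps $\psi$ and $\varphi$ are mutually inverse bijections between $\mathbf S$ and the set of strict $m$-continued fractions.
\end{enumerate}
\end{theorem}

\subsection{An application to multi-sequence synthesis}
The coefficients of $r\in\mathbf S$ form $m$ sequences over $F$. A \emph{minimal polynomial} of their prefixes of length $n$ is a nonzero polynomial of least degree with precision greater than $(m,n)$. Its degree is the \emph{linear complexity} $L_n(r)$. Put $n_0=1$.

\begin{cor}\label{cor:syn}
If $C\in\mathbf T(r)$, $0\le k<\omega$ and $n_k\le n<n_{k+1}$, then $q_k$ is a minimal polynomial of the prefixes of length $n$, and $L_n(r)=d_k$.
\end{cor}

\section{Proofs of Main Results}

\subsection{Approximants--II}

\begin{lemma}\label{le:inv}
Let $D$ and $D'$ be $D$-matrices whose $h$-th diagonal entries are $z^{-c}$ and $z^{-c'}$ and whose other entries agree. Put $t=c'-c$, $w(x)=\Iv(Dx)$ and $w'(y)=\Iv(D'y)$. Then $\sigma_h$ exchanges the sets
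\[
X=\{x:w(x)=(h,c')\}\quad\text{and}\quad Y=\{y:w'(y)=(h,c)\}.
\]
If $x,\tilde x\in X$ have images $y,\tilde y$, then
\[
w(x-\tilde x)=w'(y-\tilde y)+t,\qquad H(x)=H(y)+t.
\]
\end{lemma}

\begin{proof}
Exchanging $D$ and $D'$ exchanges $X$ and $Y$ and changes the sign of $t$. Since $\sigma_h$ is its own inverse, it is enough to prove $\sigma_h(X)\subseteq Y$ and one inequality in each formula.

A vector $x$ is in $X$ when $v(x_h)=t$ and $w(x_je_j)>(h,c')$ for all $j\ne h$. Then $v(y_h)=-t$ and $w'(y_je_j)=w(x_je_j)-t>(h,c)$ for $j\ne h$. So $y\in Y$.

Put $u=x-\tilde x$. Comparing components gives
\[
x_h(y-\tilde y)=(u-u_he_h)-u_h\tilde y .
\]
Here $w'(u-u_he_h)=w(u-u_he_h)\ge w(u)$, and $w'(u_h\tilde y)=(h,c)+v(u_h)=w(u_he_h)\ge w(u)$. Therefore $t+w'(y-\tilde y)\ge w(u)$.

Finally, let $0\ne q\in F[z]$ and $qx\in F[z]^m$. Then $qx_h$ is a nonzero polynomial of degree $\deg q-t$, and the components of $qx_hy$ are the polynomials $q$ and $qx_j$ ($j\ne h$). Therefore $H(y)\le H(x)-t$, which is also true when $H(x)=\infty$.
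\end{proof}

Now let $C$ be an $m$-continued fraction. For $1\le k<\omega$ we apply the lemma to $D_{k-1}$ and $D_k$. Then $t=t_k$, and the two sets are
\[
X_k=\{x:w_{k-1}(x)=\mu_k\},\qquad Y_k=\{y:w_k(y)=\lambda_k\}.
\]
Define balls and maps by
\[
V_k=\{y:w_k(y)>\lambda_k\}\quad(k\ge0),\qquad f_k(y)=\sigma_{h_k}(a_k+y)\quad(k\ge1).
\]
Condition 3 gives $a_k+V_k\subseteq Y_k$. Together with Condition 2, this yields
\begin{equation}\label{eq:nest}
f_k(V_k)\subseteq X_k\subseteq V_{k-1}.
\end{equation}
So $\Phi_k=f_1\circ\dots\circ f_k$ is defined on $V_k$, where $\Phi_0$ is the identity map of $V_0=K^m$. It is the continued fraction cut off at $a_k$, as a function of its tail.

\begin{pro}\label{pro:ball}
For $0\le k<\omega$, the map $\Phi_k$ is a bijection from $V_k$ onto
\[
U_k=\{x:\Iv(x-\Phi_k(0))>\nu_k\},
\]
and for all $y,\tilde y\in V_k$,
\begin{align}
\Iv(\Phi_k(y)-\Phi_k(\tilde y))&=w_k(y-\tilde y)+d_k,\label{eq:dist}\\
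H(\Phi_k(y))&=H(y)+d_k.\label{eq:height}
\end{align}
\end{pro}

\begin{proof}
Translation by $a_i$ preserves differences and heights. So by Lemma~\ref{le:inv}, for $y,\tilde y\in V_i$,
\[
w_{i-1}(f_i(y)-f_i(\tilde y))=w_i(y-\tilde y)+t_i,\qquad H(f_i(y))=H(y)+t_i .
\]
Using this for $i=k,\dots,1$ gives both formulas. By \eqref{eq:dist} and \eqref{eq:shift}, $\Phi_k$ maps $V_k$ injectively into $U_k$.

We prove surjectivity by induction, the case $k=0$ being trivial. Let $x\in U_k$. Since $\Phi_k(0)=\Phi_{k-1}(f_k(0))\in U_{k-1}$ and $\nu_k>\nu_{k-1}$, we have $x\in U_{k-1}$. So $x=\Phi_{k-1}(u)$ with $u\in V_{k-1}$, and \eqref{eq:dist} gives
\[
w_{k-1}(u-f_k(0))>\nu_k-d_{k-1}=\mu_k .
\]
As $f_k(0)$ lies in $X_k$, so does $u$. By Lemma~\ref{le:inv} for these two points, $y=\sigma_{h_k}(u)-a_k$ satisfies $w_k(y)>\mu_k-t_k=\lambda_k$. Thus $y\in V_k$ and $x=\Phi_k(y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:deg}}]
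For $y\in V_i$ we have
\[
E_{h_i}\begin{pmatrix}I_m&a_i\\0&1\end{pmatrix}\binom y1
=(a_{i,h_i}+y_{h_i})\binom{f_i(y)}1,
\]
and the scalar is nonzero because $a_i+y\in Y_i$. Starting from $y=0$ and using this for $i=k,\dots,1$, we get $q_k\ne0$ and
\[
p_k/q_k=\Phi_k(0).
\]
Since $\det B_k=\pm1$, the entries of the last column of $B_k$ have greatest common divisor $1$. Hence $\deg q_k=H(\Phi_k(0))=d_k$ by \eqref{eq:height}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:conv} and Corollary~\ref{cor:prec}}]
The difference in the theorem is $\Phi_{k-1}(f_k(0))-\Phi_{k-1}(0)$. By \eqref{eq:nest} and \eqref{eq:dist}, its indexed valuation is $\mu_k+d_{k-1}=\nu_k$. Since $\nu_k\ge d_k\ge k$ and $K$ is complete, the approximants converge when $\omega=\infty$.

The $\nu_k$ increase strictly, so summing the differences gives $\Iv(r-p_k/q_k)=\nu_{k+1}$. Then $\Iv(q_kr-p_k)=\mu_{k+1}\ge(1,1)$, which means $p_k=\lfloor q_kr\rfloor$. The case $k=0$ gives $r\in\mathbf S$.
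\end{proof}

In particular, since $\nu_{k+1}>\nu_k$,
\begin{equation}\label{eq:in}
\varphi(C)\in U_k\qquad(0\le k<\omega).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:best}}]
Suppose that $x=\lfloor qr\rfloor/q$ satisfies $\Iv(r-x)>\nu_{k+1}$. Then $k+1<\omega$, and $x\in U_{k+1}$ by \eqref{eq:in}. So $x=\Phi_{k+1}(y)$ for some $y\in V_{k+1}$, and
\[
\deg q\ge H(x)=H(y)+d_{k+1}\ge d_{k+1}.
\]
This proves the inequality.

Thus the precision is at most $\nu_k<\nu_{k+1}$ in degrees below $d_k$, and at most $\nu_{k+1}$ in degree $d_k$. So $q_k$ is a best denominator. If $d_k<\deg q<d_{k+1}$, then $q$ is not one, because $q_k$ has smaller degree and at least the same precision.
\end{proof}

\subsection{The $m$-CF transform--II}
In step (3) we have $\lfloor\beta_k\rfloor=\epsilon_k$ and $\{\beta_k\}=\{\rho_k\}$. So this step allows exactly those decompositions $\rho_k=a_k+\beta_k$, with $a_k\in F[z]^m$, for which
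\begin{equation}\label{eq:adm}
\Iv(\Delta_k\beta_k)=\Iv(\Delta_k\{\beta_k\}).
\end{equation}
In words, either $\beta_k=0$ or its leading term for $\Delta_k$ has negative degree. This also holds for $k=0$, because $r\in\mathbf S$.

\begin{proof}[\textbf{Proof of Theorem~\ref{th:trans}}]
\emph{Part 1: $\mathbf C(r)\subseteq\mathbf T(r)$.}
Let $C\in\mathbf C(r)$. By \eqref{eq:in} and Proposition~\ref{pro:ball}, there is a unique $\beta_k\in V_k$ with $r=\Phi_k(\beta_k)$. Uniqueness gives $\beta_0=r$, then $\beta_{k-1}=f_k(\beta_k)\in X_k$ for $1\le k<\omega$, and $\beta_{\omega-1}=0$ if $\omega$ is finite. Hence for $1\le k<\omega$,
\[
\Iv(D_{k-1}\beta_{k-1})=(h_k,v_{k,h_k}),\qquad \sigma_{h_k}(\beta_{k-1})=a_k+\beta_k .
\]
A nonzero $\beta_k$ lies in $X_{k+1}$, so its leading term for $D_k$ has degree $-t_{k+1}<0$. Thus the $\beta_k$, with $\Delta_k=D_k$, form a run of the transform with output $C$.

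\smallskip
\emph{Part 2: $\mathbf T(r)\subseteq\mathbf C(r)$.}
Consider step $k$ of a run with output $C$, and let $t=v(\beta_{k-1,h_k})$. By \eqref{eq:adm} for $k-1$, we have $t\ge1$. The matrix $\Delta_k$ is $\Delta_{k-1}$ with its $h_k$-th diagonal entry multiplied by $z^{-t}$. In Lemma~\ref{le:inv} for these two matrices, $\beta_{k-1}\in X$ and so $\rho_k\in Y$. That is, the leading term of $\rho_k$ for $\Delta_k$ is a constant multiple of $z^te_{h_k}$. This is not a term of $\{\rho_k\}$, so by \eqref{eq:adm},
\begin{equation}\label{eq:tail}
\Iv(\Delta_k\beta_k)=\Iv(\Delta_k\{\rho_k\})>\Iv(\Delta_k\rho_k).
\end{equation}
Therefore $a_k=\rho_k-\beta_k$ has the same leading term as $\rho_k$.

It follows that $t_k=t\ge1$, which is Condition 1, and inductively that $\Delta_k=D_k$. It also follows that $w_k(a_k)=w_k(\rho_k)=w_k(z^{t_k}e_{h_k})=\lambda_k$, which is Condition 3. Steps (1) and (2) for $k+1$, or the stopping rule, now give $w_k(\beta_k)=\mu_{k+1}$. So \eqref{eq:tail} reads
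\begin{equation}\label{eq:mu}
\mu_{k+1}=w_k(\beta_k)=w_k(\{\rho_k\})>\lambda_k .
\end{equation}
This proves Condition 2, and shows that $\beta_k\in V_k$.

Since $\beta_{k-1}=f_k(\beta_k)$, we get $r=\Phi_k(\beta_k)\in U_k$ for all $k<\omega$. If $\omega=\infty$, this gives $p_k/q_k\to r$. Otherwise $r=\Phi_{\omega-1}(0)$. In both cases $\varphi(C)=r$.

\smallskip
\emph{Part 3: strict expansions.}
In any run, \eqref{eq:mu} shows that $\epsilon_k$ has no term of $D_k$-weight below $\mu_{k+1}=w_k(\{\rho_k\})$. So $a_k$ and $\lfloor\rho_k\rfloor$ have the same terms below this weight. Hence $a_k$ is the choice that defines $\psi$ if and only if it has no other terms, and this is Condition 4 at $k$. Thus $\psi(r)$ is the one strict element of $\mathbf T(r)=\mathbf C(r)$. Since $\varphi$ takes its values in $\mathbf S$, assertion (2) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:syn}}]
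By Theorem~\ref{th:trans}, $r=\varphi(C)$. The assumption on $n$ gives $\nu_k\le(m,n)<\nu_{k+1}$. The polynomial $q_k$ has precision $\nu_{k+1}$, while by Theorem~\ref{th:best} every nonzero polynomial of degree below $d_k$ has precision at most $\nu_k$.
\end{proof}

\end{document}
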